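\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\lk}{\mathrm{lk}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{On tight embeddings of lens spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine which three-dimensional lens spaces can be tightly embedded in a Euclidean space: (a) the real
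projective $3$-space has a tight polyhedral embedding in $\RR^6$, as a $12$-vertex subcomplex of the
cross-polytope; (b) for $p\geq 3$, the lens space $L(p,q)$ has no tight embedding, polyhedral or smooth, in any
codimension and over any field. As a consequence, we classify the closed $3$-manifolds with first Betti number at
most one which have a tight polyhedral or smooth embedding.
\end{abstract}

\maketitle

\noindent {\small {\em MSC 2020\,:} 53C42, 52B70, 57Q15, 57Q35.

\noindent {\em Keywords:} Tight embeddings; Lens spaces; Triangulations of 3-manifolds; Cross-polytopes.}

\section{Introduction}

Tightness is the substitute for convexity among manifolds which are not spheres, and a basic problem of the
subject is to decide which manifolds have a tight embedding. Here we solve this problem for lens spaces of
dimension three, in both the polyhedral and the smooth category.

Let $\FF$ be a field. A connected closed manifold $M\subset\RR^N$ is {\em $\FF$-tight} if the restriction
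$H^k(M;\FF)\to H^k(M\cap h;\FF)$ in \v Cech cohomology is surjective for every closed half-space $h$ and every
$k$. It is {\em tight} if this holds for at least one field. It is {\em polyhedral} if it is the carrier of a
finite geometric simplicial complex. A {\em tight triangulation} is the special case in which the vertices of
this complex are affinely independent.

Tight triangulations of $3$-manifolds are well understood. Datta and Murai \cite[Section 5]{DM} showed that a
tight triangulation of dimension $d\geq4$ without homology in degrees $2,\dots,d-2$ is stacked. Bagchi, Datta and
Spreer \cite{BDS} obtained the same conclusion for all tight triangulations of closed $3$-manifolds. By the
description of stacked manifolds in \cite{DM}, the fundamental group is then free, so no lens space has a tight
triangulation. On the smooth side there is a classification under the stronger hypothesis of tautness, due to
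Pinkall and Thorbergsson \cite{PT}, and $\RP^3$ is the only lens space in their list.

These results leave two questions. Does $\RP^3$, or any other lens space, have a tight polyhedral embedding? Does
a lens space other than $\RP^3$ have a tight smooth embedding? We refer to Kuiper \cite{Kui}, K\"uhnel \cite{Ku}
and Banchoff and K\"uhnel \cite{BK} for the history of such existence problems. To our knowledge, neither
question has been answered. Every lens space has a Morse function with four critical points, so counting
critical points gives no obstruction.

We answer the first question by constructing a tight polyhedral $\RP^3$ in $\RR^6$ (Theorem \ref{theo:rp3}). It
contains all the vertices and edges of the $6$-dimensional cross-polytope, and its tightness can be checked by
hand. Thus the theorem of Bagchi, Datta and Spreer fails as soon as the ambient simplex is replaced by a
cross-polytope. Cross-polytopes were used earlier as ambient polytopes for products of spheres by Sparla
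\cite{Sp} and by Klee and Novik \cite{KN}.

We then show that $L(p,q)$ has no tight polyhedral or smooth embedding when $p\geq3$ (Theorem
\ref{theo:lens}). Our starting point is the idea behind \cite[Theorem 5.3]{DM}, which also underlies polyhedral
Morse theory \cite{Ku}: by the Mayer--Vietoris sequence, tightness makes the Betti numbers of a manifold control
the homology of induced subcomplexes of its vertex links. We apply it to the subcomplexes cut out by half-spaces.
In dimension three these have no torsion, so tightness over one field determines the integral homology of the
generic half-space sections. The sections with the homology of a circle form a family, which can be coherently
oriented if $p\geq3$. Using the Fourier--Sato transform, we prove that such an orientation contradicts the
connectedness of the manifold. The two theorems together classify the tightly embeddable $3$-manifolds with first
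Betti number at most one (Corollary \ref{cor:class}).

Section 2 fixes the notation. The projective space is constructed in Section 3. Section 4 describes the
half-space sections of a tight lens space, and Section 5 contains the non-existence theorem and the
classification.

\section{Preliminaries}

For coprime integers $p\geq2$ and $q$, the {\em lens space} $L(p,q)$ is the quotient of $S^3\subset\CC^2$ by the
group generated by $(z,w)\mapsto(\zeta z,\zeta^qw)$, where $\zeta=e^{2\pi \sqrt{-1}/p}$. Its integral groups
$H_1$ and $H^2$ are cyclic of order $p$, and $L(2,1)=\RP^3$. An {\em embedding} will always be polyhedral or
smooth. Cohomology means \v Cech cohomology, which agrees with sheaf cohomology for all spaces below. We use its
{\em continuity}: the cohomology of a decreasing intersection of compact sets is the direct limit of their
cohomologies. We put $\beta_k(M;\FF)=\dim_\FF H_k(M;\FF)$.

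Let $\Delta$ be a simplicial complex with vertex set $V$. We denote by $\Delta[W]$ the subcomplex induced on
$W\subseteq V$ and by $\lk_\Delta(v)$ the link of a vertex $v$. The complex $\{\emptyset\}$ has reduced homology
of rank one in degree $-1$. If $\Delta$ triangulates a closed $3$-manifold, then its vertex links are
$2$-spheres.

Suppose that $\Delta$ is a geometric complex in $\RR^N$ and that $W$ is the set of its vertices in a closed
half-space $h$. Then $|\Delta|\cap h$ deformation retracts onto $|\Delta[W]|$, by shrinking the barycentric
coordinates of the other vertices. Hence $|\Delta|$ is $\FF$-tight if and only if
$H_k(\Delta[W];\FF)\to H_k(\Delta;\FF)$ is injective for all such $W$ and all $k$. By the next standard lemma,
only one side of each hyperplane has to be examined.

\begin{lemma}\label{lemma:dual}
Let $\Delta$ triangulate a closed $\FF$-orientable $3$-manifold and let $W\subseteq V$. With coefficients in
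$\FF$, the map $H_k(\Delta[W])\to H_k(\Delta)$ is injective if and only if
$H_{2-k}(\Delta[V\setminus W])\to H_{2-k}(\Delta)$ is injective.
\end{lemma}

\begin{proof}
The first map is injective exactly when $H_{k+1}(\Delta)\to H_{k+1}(\Delta,\Delta[W])$ is surjective. The
complement of $|\Delta[V\setminus W]|$ deformation retracts onto $|\Delta[W]|$. So duality identifies the latter
map with the restriction $H^{2-k}(\Delta)\to H^{2-k}(\Delta[V\setminus W])$, which is the transpose of the second
map in the statement.
\end{proof}

\section{A tight projective space}

In this section homology has coefficients in $\ZZ/2\ZZ$. Let $e_0,\dots,e_3$ be the standard basis of $\RR^4$,
with coordinates $x_0,\dots,x_3$. Put $a_j=2e_j$ for $0\leq j\leq3$, and
\begin{align*}
b_0&=(1,1,1,1), & c_0&=(1,-1,-1,-1),\\
b_1&=(1,-1,1,-1), & c_1&=(1,1,1,-1),\\
b_2&=(1,-1,-1,1), & c_2&=(1,-1,1,1),\\
b_3&=(1,1,-1,-1), & c_3&=(1,1,-1,1).
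\end{align*}
These vectors and their negatives are the vertices of the regular $24$-cell $Q$. The facets of $Q$ are the $24$
octahedra in the hyperplanes $\pm x_i\pm x_j=2$, and two vertices are adjacent exactly when their inner product is
$2$.

The quotient $\partial Q/\{\pm1\}$ is a decomposition of $\RP^3$ into twelve octahedra. We keep the names
$a_j,b_j,c_j$ for its vertices, and we divide them into three {\em classes} according to the letter. Vertices of
different classes are joined by exactly one edge, and vertices of the same class are not joined. A pair of
vertices of the same class is called {\em opposite} if the indices differ by $2$, and a {\em side} otherwise. The
table lists each octahedron, through the equation of one of its two lifts, together with its three diagonals.
\[
\begin{array}{c|ccc}
\text{octahedron} & \text{first} & \text{second} & \text{third}\\ \hline
x_0+x_1=2 & a_0a_1 & b_3b_0 & c_1c_3\\
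x_2-x_3=2 & a_2a_3 & b_1b_2 & c_1c_3\\
x_0-x_1=2 & b_1b_2 & a_0a_1 & c_0c_2\\
x_2+x_3=2 & b_3b_0 & a_2a_3 & c_0c_2\\ \hline
x_1+x_3=2 & b_0b_1 & c_3c_0 & a_1a_3\\
x_1-x_3=2 & b_2b_3 & c_1c_2 & a_1a_3\\
x_0+x_2=2 & c_1c_2 & b_0b_1 & a_0a_2\\
x_0-x_2=2 & c_3c_0 & b_2b_3 & a_0a_2\\ \hline
x_0-x_3=2 & c_0c_1 & a_3a_0 & b_1b_3\\
x_1-x_2=2 & c_2c_3 & a_1a_2 & b_1b_3\\
x_1+x_2=2 & a_1a_2 & c_0c_1 & b_0b_2\\
x_0+x_3=2 & a_3a_0 & c_2c_3 & b_0b_2
\end{array}
\]
We read off the following facts. The third diagonal is always an opposite pair. Each of the twelve sides $s$ is
the first diagonal of exactly one octahedron $O(s)$ and the second diagonal of exactly one octahedron $O'(s)$.
Each of the eight vertices outside the class of $s$ lies in exactly one of $O(s)$ and $O'(s)$.

\begin{definition}\label{def:P}
Let $P$ be obtained from $\partial Q/\{\pm1\}$ by dividing every octahedron into the four tetrahedra around its
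first diagonal.
\end{definition}

The lift of $P$ to $\partial Q$ is a simplicial complex. Moreover, $P$ has no loops and no two edges with the same
ends. Hence $P$ is a simplicial complex triangulating $\RP^3$. Its face vector is $(12,60,96,48)$, and its
non-edges are the six opposite pairs.

Call a set of vertices {\em free} if it contains no opposite pair. Three vertices forming a free set span a cycle
in the graph of $P$. We say that this triple is {\em essential} if the cycle is non-zero in
$H_1(P)\cong\ZZ/2\ZZ$, that is, if it does not lift to a closed path in $\partial Q$.

\begin{lemma}\label{lemma:triples}
The complex $P$ has the following properties.
\begin{enumerate}[{\rm (i)}]
\item A free triple which is not essential is a face of $P$.
\item A free set of four vertices contains either no essential triple or exactly two.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose first that the triple meets all three classes. It lifts to three pairwise adjacent vertices of $Q$.
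These are a vector $\pm2e_i$ and two sign vectors which differ in only one coordinate and have the corresponding
sign in position $i$. They span a triangle of $Q$, so the triple is a face.

Otherwise the triple consists of a side $s=\{x,x'\}$ and a vertex $y$ of another class. If $y\in O(s)$, then it is
a face. If $y\in O'(s)$, then the path $x,y,x'$ is homotopic in $O'(s)$ to the second diagonal of $O'(s)$. This
diagonal and the edge $s$ are different arcs, and both lift to straight segments. One of them therefore lifts to
$[x,x']$ and the other to $[x,-x']$. So the triple is essential.

(ii) The cycles of the four triples sum to zero, and hence an even number of the triples are essential. It is
enough to find one triple which is a face. The set contains a side $s=\{x,x'\}$ and two vertices $y,z$ outside the
class of $s$. If $y$ or $z$ lies in $O(s)$, then it forms a face with $s$. So assume that $y,z\in O'(s)$. If their
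classes differ, then $\{x,y,z\}$ is a boundary triangle of $O'(s)$. If their classes agree, then $\{y,z\}$ is a
diagonal of $O'(s)$ which is neither $s$ nor an opposite pair. It is thus the first diagonal, and $\{x,y,z\}$ is
again a face.
\end{proof}

\begin{lemma}\label{lemma:free}
If $W$ is free, then $H_k(P[W])\to H_k(P)$ is injective for all $k$.
\end{lemma}

\begin{proof}
We may assume that $W\neq\emptyset$. The graph of $P[W]$ is complete, which settles $k=0$, and the case $k=3$ is
trivial. The complement of $W$ has at least six vertices, and each vertex of $P$ has only one non-neighbor. So the
complement induces a connected subcomplex, and the case $k=2$ follows from Lemma \ref{lemma:dual}.

Let $k=1$ and fix $v\in W$. Let $G$ be the graph on $W\setminus\{v\}$ in which $xy$ is an edge when $\{v,x,y\}$ is
essential. The cycles of the triples containing $v$ generate $H_1(P[W])$. By Lemma \ref{lemma:triples}(i), the
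classes $[vxy]$ with $xy\in G$ already generate it. Each of them is non-zero in $H_1(P)$, so it suffices to prove
that they are all equal.

If $xy$ and $xz$ are distinct edges of $G$, then $\{v,y,z\}$ and $\{x,y,z\}$ are faces by Lemma
\ref{lemma:triples}, and so $[vxy]=[vxz]$. Suppose that two edges $xy$ and $zw$ lie in different components of
$G$. Then every triple in $\{x,y,z,w\}$ contains exactly one edge of $G$. Adding $v$ to such a triple and applying
Lemma \ref{lemma:triples}(ii), we see that the triple is essential. Thus $\{x,y,z,w\}$ contains four essential
triples, which is impossible. Hence all edges of $G$ lie in one component, and the classes are equal.
\end{proof}

\begin{theorem}\label{theo:rp3}
The real projective $3$-space has a $(\ZZ/2\ZZ)$-tight polyhedral embedding in $\RR^6$ whose image is a
$12$-vertex subcomplex of the boundary of the cross-polytope.
\end{theorem}

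\begin{proof}
Identify $\RR^6$ with $\CC^3$, let $\omega=\sqrt{-1}$, and place the vertices of $P$ by
\[
a_j\mapsto(\omega^j,0,0),\qquad b_j\mapsto(0,\omega^j,0),\qquad c_j\mapsto(0,0,\omega^j).
\]
These points are the vertices of the cross-polytope, and its proper faces correspond to the free sets. Every face
of $P$ is free. So $P$ is embedded as a subcomplex of the boundary of the cross-polytope.

Let $W$ be the set of vertices in a closed half-space $h$. The origin is the midpoint of every opposite pair.
Therefore $W$ is free if $0\notin h$, and the complement of $W$ is free if $0\in h$. In both cases
$H_k(P[W])\to H_k(P)$ is injective for all $k$, by Lemmas \ref{lemma:free} and \ref{lemma:dual}.
\end{proof}

\begin{remark}
Symmetric $12$-vertex triangulations of $\RP^3$ are known from computer enumeration, see \cite{KoL}, and we make
no claim that $P$ is new as an abstract complex. The point of Theorem \ref{theo:rp3} is the tight embedding.
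Triple systems with the property in Lemma \ref{lemma:triples}(ii) were classified by Frankl and F\"uredi
\cite{FF}, but their classification is not needed above.
\end{remark}

\section{Half-space sections of tight lens spaces}

Let $M\subset\RR^N$ be a connected closed $3$-manifold, polyhedral or smooth, which is $\FF$-tight and affinely
spans $\RR^N$. Let $E$ be the vector space of affine functions on $\RR^N$, with the norm $\|\xi\|=\max_M|\xi|$.
For $\xi\in E$ and $t\in\RR$, put
\[
M(\xi,t)=\{x\in M:\xi(x)\leq t\}\quad\text{and}\quad M_\xi=M(\xi,0).
\]
In the polyhedral case we fix a geometric triangulation $\Delta$ of $M$ and call $\xi$ {\em generic} if it takes
distinct values at the vertices. In the smooth case we call $\xi$ generic if it is a Morse function on $M$. Generic
functions are dense in $E$. For generic $\xi$ and sufficiently small $\varepsilon>0$, let
\[
J_k(\xi,t)=H_k\big(M(\xi,t+\varepsilon),M(\xi,t-\varepsilon);\ZZ\big).
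\]
These groups vanish for all but finitely many $t$, and the homology of $M(\xi,t)$ changes only at the levels where
one of them is non-zero.

\begin{lemma}\label{lemma:MV}
Let $\xi$ be generic. Then
\begin{enumerate}[{\rm (i)}]
\item $J_k(\xi,t)$ is a free abelian group of the same rank as $J_{3-k}(-\xi,-t)$, and
\item $\sum_t\rank J_k(\xi,t)=\beta_k(M;\FF)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $M$ is polyhedral. Only the levels $t=\xi(v)$ of vertices $v$ matter. Let $W$ be the set of vertices
below $v$ and let $L=\lk_\Delta(v)[W]$. The complex $\Delta[W\cup\{v\}]$ is the union of $\Delta[W]$ and the cone
$v\ast L$, which meet in $L$. Hence $J_k(\xi,t)\cong\widetilde H_{k-1}(L;\ZZ)$. This group is free because $L$ is a
subcomplex of a $2$-sphere, and Alexander duality in that sphere gives the rest of (i). By tightness, the
Mayer--Vietoris sequence breaks into short exact sequences
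\[
0\to H_k(\Delta[W];\FF)\to H_k(\Delta[W\cup\{v\}];\FF)\to\widetilde H_{k-1}(L;\FF)\to0 .
\]
Summing dimensions over all vertices gives (ii).

If $M$ is smooth, then $J_k(\xi,t)$ is free on the critical points of index $k$ at level $t$, which gives (i).
Tightness again makes the inclusions between regular sublevel sets injective on $\FF$-homology, and (ii) follows in
the same way.
\end{proof}

From now on, up to the end of the proof of Theorem \ref{theo:lens}, we assume that $M$ is homeomorphic to
$L(p,q)$.

\begin{lemma}\label{lemma:levels}
We have $\beta_k(M;\FF)=1$ for $0\leq k\leq3$. For generic $\xi$, let $t_k$ be the unique level with
$J_k(\xi,t_k)\neq0$. Then $t_0<t_1<t_2<t_3$. For $t_1<t<t_2$, the sets $M(\xi,t)$ have the integral homology of a
circle, the inclusions among them induce isomorphisms, and $H_1(M(\xi,t);\ZZ)\to H_1(M;\ZZ)$ is surjective.
\end{lemma}

\begin{proof}
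A lens space has $\beta_0=\beta_3=1$ and $\beta_1=\beta_2\leq1$ over every field. Since $H_1(M;\ZZ)\neq0$, some
$J_1(\xi,t)$ is non-zero. By Lemma \ref{lemma:MV}, all four Betti numbers are $1$, and each $t_k$ is well defined
with $J_k(\xi,t_k)\cong\ZZ$. The level $t_0$ is the minimum of $\xi$ on $M$, where only $J_0$ is non-zero. So
$t_0<t_1$, and $t_2<t_3$ follows by passing to $-\xi$.

All non-empty sublevel sets are connected. Their first integral homology group vanishes below $t_1$ and is $\ZZ$
just above $t_1$. From there on the inclusions are surjective on $H_1$, and they are bijective unless the level
$t_2$ is crossed. As $H_1(M;\ZZ)$ is finite, we get $t_1<t_2$. The other assertions follow.
\end{proof}

Let $y$ be a generator of $H^2(M;\ZZ)\cong\ZZ/p\ZZ$. Choose a generator $u_k$ of $H^k(M;\FF)$ for $0\leq k\leq3$.
Since $H^2(M;\FF)=H^2(M;\ZZ)\otimes\FF$, we can take $u_2$ to be the image of $y$.

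\begin{definition}
For an arbitrary $\xi\in E$, let $\lambda_k(\xi)$ be the least $t$ such that $u_k$ has a non-zero restriction to
$M(\xi,t)$.
\end{definition}

The least value exists by the continuity of cohomology. It is immediate that
$|\lambda_k(\xi)-\lambda_k(\xi')|\leq\|\xi-\xi'\|$ and that $\lambda_k(s\xi+t)=s\lambda_k(\xi)+t$ for $s\geq0$ and
$t\in\RR$. For generic $\xi$, tightness gives $\lambda_k(\xi)=t_k$. By density, Lemmas \ref{lemma:MV} and
\ref{lemma:levels} show that, for all $\xi\in E$,
\begin{gather}
\min\nolimits_M\xi=\lambda_0(\xi)\leq\lambda_1(\xi)\leq\lambda_2(\xi)\leq\lambda_3(\xi)=\max\nolimits_M\xi,
\label{eq:order}\\
\lambda_k(-\xi)=-\lambda_{3-k}(\xi).\label{eq:sym}
\end{gather}

Next we assemble all the sections into one family. Let
\[
I=\{(x,\xi)\in M\times E:\xi(x)\leq0\}
\]
and let $\pi:I\to E$ be the projection. It is proper, so the stalk of $R^k\pi_*A$ at $\xi$ is $H^k(M_\xi;A)$ for
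every coefficient group $A$. Consider the open set
\[
D=\{\xi\in E:\lambda_1(\xi)<0<\lambda_2(\xi)\}.
\]

\begin{lemma}\label{lemma:orient}
On $D$, the sheaf $R^2\pi_*\ZZ$ vanishes and $R^1\pi_*\ZZ$ is locally constant with stalk $\ZZ$. If $p\geq3$, then
$R^1\pi_*\ZZ$ is isomorphic on $D$ to the constant sheaf $\ZZ$.
\end{lemma}

\begin{proof}
Inequalities between functions are meant to hold on $M$. Fix $\xi_0\in D$ and $\varepsilon>0$ such that $D$
contains the ball of radius $3\varepsilon$ about $\xi_0$. Let $B$ be the open ball of radius $\varepsilon$ about
$\xi_0$.

Let $\eta\leq\xi$ be generic elements of $B$. Then
\[
M_{\eta+2\varepsilon}\subseteq M_\xi\subseteq M_\eta\subseteq M_{\xi-2\varepsilon},
\]
and all four functions lie in $D$. By Lemma \ref{lemma:levels}, the composite of any two consecutive inclusions
induces an isomorphism in cohomology with any coefficients. Hence so does the middle inclusion.

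Now fix a generic $\eta\in B$ with $\eta<\xi_0$. The set $B'=\{\xi\in B:\eta<\xi\}$ is an open neighborhood of
$\xi_0$. Every $\xi\in B'$ is the limit of generic functions $\eta<\xi_1<\xi_2<\cdots$ in $B$, and then
$M_\xi=\bigcap_jM_{\xi_j}$. By continuity and the previous paragraph, the restriction
$H^k(M_\eta;A)\to H^k(M_\xi;A)$ is an isomorphism. Since $\pi^{-1}(B')\subseteq M_\eta\times B'$, these
restrictions come from a morphism of sheaves. It identifies $R^k\pi_*A$ on $B'$ with the constant sheaf
$H^k(M_\eta;A)$. This proves the first assertion.

The surjection $\ZZ\cong H_1(M_\eta;\ZZ)\to H_1(M;\ZZ)\cong\ZZ/p\ZZ$ induces an isomorphism
\[
H^1(M;\ZZ/p\ZZ)\longrightarrow H^1(M_\eta;\ZZ/p\ZZ)=H^1(M_\eta;\ZZ)\otimes\ZZ/p\ZZ .
\]
So restriction from $M$ trivializes the reduction of $R^1\pi_*\ZZ$ modulo $p$ over all of $D$. The monodromy of
$R^1\pi_*\ZZ$ along a loop in $D$ is therefore a number $\pm1$ which is congruent to $1$ modulo $p$. For $p\geq3$
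it equals $1$.
\end{proof}

\section{A classification of tight lens spaces}

We keep the notation of Section 4. Our tool is the complex $\cG=R\pi_*\FF$ in the derived category of sheaves of
$\FF$-vector spaces on $E$. We show that $\cG$ is indecomposable, and that it would decompose if $p\geq3$. For a
locally closed set $Z$, the symbol $\FF_Z$ denotes the constant sheaf on $Z$ extended by zero.

Three known results are needed. The first two are in \cite{Ha} and \cite{AK}, respectively. For the second, see
also \cite[Section 2.2]{Sch}.

\begin{proposition}[Hantzsche]\label{prop:Ha}
If a closed orientable $3$-manifold embeds in $\RR^4$, then the torsion subgroup of its first integral homology
group has the form $T\oplus T$.
\end{proposition}

\begin{proposition}[Anderson--Klee]\label{prop:AK}
Let $K\subset\RR^N$ be a convex body and let $1\leq k\leq N-1$. The set of unit linear functions whose minimum set
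in $K$ has dimension at least $k$ has $\sigma$-finite $(N-1-k)$-dimensional Hausdorff measure.
\end{proposition}

The third is \cite[Theorem 3.7.9]{KS}. A bounded below complex of sheaves on a finite-dimensional real vector
space $U$ is {\em conic} if its cohomology sheaves are locally constant along the open rays from the origin. Let
$\rho_1,\rho_2$ be the projections of $U\times U^*$ and let $S=\{(v,\xi):\langle v,\xi\rangle\leq0\}$.

\begin{proposition}[Fourier--Sato inversion]\label{prop:FS}
The functor $\mathcal F\mapsto\mathcal F^\wedge=R\rho_{2!}\big((\rho_1^{-1}\mathcal F)_S\big)$ is an equivalence
between the full subcategories of conic objects in the derived categories of sheaves on $U$ and on $U^*$.
\end{proposition}

\begin{lemma}\label{lemma:indec}
The complex $\cG$ is not a direct sum of two non-zero objects.
\end{lemma}

\begin{proof}
Let $U=\RR^N\times\RR$, and identify $U^*$ with $E$ by $\langle(x,1),\xi\rangle=\xi(x)$. The cone
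$C=\{(sx,s):x\in M,\ s>0\}$ is locally closed in $U$, and $\FF_C$ is conic. The set $(C\times E)\cap S$ is
homeomorphic over $E$ to $I\times(0,\infty)$. An open interval has compactly supported cohomology $\FF$ in degree
one only, and $\pi$ is proper. Therefore $(\FF_C)^\wedge\cong\cG[-1]$. By Proposition \ref{prop:FS},
\[
\Hom(\cG,\cG)\cong\Hom(\FF_C,\FF_C)=H^0(C;\FF)=\FF ,
\]
since $M$ is connected. So $\cG$ has no idempotent endomorphism other than $0$ and the identity.
\end{proof}

For $0\leq k\leq3$, put $Z_k=\{\xi\in E:\lambda_k(\xi)\leq0\}$. These sets are closed, and
$Z_0\supseteq Z_1\supseteq Z_2\supseteq Z_3$ by \eqref{eq:order}. The pull-back of $u_k$ to $I$ defines a morphism
$\FF_E\to\cH^k(\cG)$. By tightness it is surjective on every stalk, and it is non-zero precisely at the points of
$Z_k$. Thus
\begin{equation}\label{eq:sheaves}
\cH^k(\cG)\cong\FF_{Z_k}\qquad(0\leq k\leq3),
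\end{equation}
and the other cohomology sheaves vanish.

\begin{lemma}\label{lemma:ext}
If $(i,j)$ is $(0,2)$, $(1,3)$ or $(0,3)$, then $\Ext^{j-i+1}(\FF_{Z_j},\FF_{Z_i})=0$.
\end{lemma}

\begin{proof}
Write the elements of $E$ as $\ell-t$, with $\ell\in(\RR^N)^*$ and $t\in\RR$. Then $Z_i$ is the region
$t\geq\lambda_i(\ell)$ above the graph of a continuous function, so it is contractible. The set $Z_i\setminus Z_j$
is given by $\lambda_i(\ell)\leq t<\lambda_j(\ell)$. It is homeomorphic to $\Omega_{ij}\times[0,1)$, where
\[
\Omega_{ij}=\{\ell\in(\RR^N)^*:\lambda_i(\ell)<\lambda_j(\ell)\}.
\]
The functor $\Ext^m(\FF_{Z_j},-)$ is cohomology with support in $Z_j$. Hence
\[
\Ext^{j-i+1}(\FF_{Z_j},\FF_{Z_i})\cong H^{j-i+1}(Z_i,Z_i\setminus Z_j;\FF)\cong H^{j-i}(\Omega_{ij};\FF).
\]

A non-trivial finite cyclic group is not of the form $T\oplus T$, so $N\geq5$ by Proposition \ref{prop:Ha}. As $M$
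spans $\RR^N$, we have $\Omega_{03}=(\RR^N)^*\setminus\{0\}$, and so $H^3(\Omega_{03};\FF)=0$. Also
$\Omega_{13}=-\Omega_{02}$ by \eqref{eq:sym}. It remains to prove that $H^2(\Omega_{02};\FF)=0$.

The set $\Omega_{02}$ is homotopy equivalent to $S^{N-1}\setminus\Sigma$, where $\Sigma$ is the compact set of unit
linear functions with $\lambda_0(\ell)=\lambda_2(\ell)$. Let $\ell\in\Sigma$, and let $X$ be the subset of $M$ on
which $\ell$ is minimal. Then $u_2$ restricts non-trivially to $X$, so $y$ restricts to a non-zero torsion element
of $H^2(X;\ZZ)$. By Alexander duality, the second integral cohomology group of a compact subset of $\RR^3$ is free.
Therefore the affine span of $X$ has dimension at least $4$.

By Proposition \ref{prop:AK}, applied to the convex hull of $M$, the Hausdorff dimension of $\Sigma$ is at most
$N-5$. The same bound then holds for its covering dimension, and so $H^{N-4}(\Sigma;\FF)=0$. Alexander duality in
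$S^{N-1}$ now gives $H_2(S^{N-1}\setminus\Sigma;\FF)=0$, as required.
\end{proof}

The remaining pair $(i,j)=(1,2)$ is the one which distinguishes $\RP^3$ from the other lens spaces. Let
$\cG'=\tau_{\geq1}\tau_{\leq2}\,\cG$, where $\tau$ denotes the canonical truncation. By \eqref{eq:sheaves}, there
is a distinguished triangle
\[
\FF_{Z_1}[-1]\longrightarrow\cG'\longrightarrow\FF_{Z_2}[-2]\stackrel{\kappa}{\longrightarrow}\FF_{Z_1}.
\]

\begin{lemma}\label{lemma:kappa}
If $p\geq3$, then $\kappa=0$.
\end{lemma}

\begin{proof}
Let $\overline u\in H^2(E;\cG')$ be the image of $u_2$ under the maps
\[
H^2(M;\FF)\to H^2(I;\FF)=H^2(E;\cG)=H^2(E;\tau_{\leq2}\,\cG)\to H^2(E;\cG').
\]
In the same way, $y$ gives a class $\overline y\in H^2(E;\cG'_\ZZ)$, where
$\cG'_\ZZ=\tau_{\geq1}\tau_{\leq2}\,R\pi_*\ZZ$. We have $p\,\overline y=0$, and the coefficient homomorphism
$\ZZ\to\FF$ sends $\overline y$ to $\overline u$.

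By Lemma \ref{lemma:orient}, the restriction of $\cG'_\ZZ$ to $D$ is isomorphic to $\ZZ_D[-1]$. So
$H^2(D;\cG'_\ZZ)\cong H^1(D;\ZZ)$, and a first integral cohomology group has no torsion. It follows that
$\overline y$, and with it $\overline u$, restricts to zero on $D$.

On the open set $E\setminus Z_2$ the complex $\cG'$ is $\FF_{Z_1\setminus Z_2}[-1]$. Thus the restriction
$H^2(E\setminus Z_2;\cG')\to H^2(D;\cG')$ is the map $H^1(Z_1\setminus Z_2;\FF)\to H^1(D;\FF)$. This is an
isomorphism, because $D\subseteq Z_1\setminus Z_2$ corresponds to
$\Omega_{12}\times(0,1)\subseteq\Omega_{12}\times[0,1)$. Hence $\overline u$ restricts to zero on
$E\setminus Z_2$.

Regard $\overline u$ as a morphism $\FF_E[-2]\to\cG'$. By the exact sequence
\[
\Hom(\FF_{Z_2}[-2],\cG')\to H^2(E;\cG')\to H^2(E\setminus Z_2;\cG'),
\]
it factors through a morphism $\sigma:\FF_{Z_2}[-2]\to\cG'$. On second cohomology sheaves, $\overline u$ induces
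the surjection $\FF_E\to\FF_{Z_2}$ used in \eqref{eq:sheaves}, so $\sigma$ induces the identity. Therefore $\sigma$
is a section of $\cG'\to\FF_{Z_2}[-2]$, and $\kappa=0$.
\end{proof}

\begin{theorem}\label{theo:lens}
Let $p\geq3$. For every field $\FF$ and every $N$, the lens space $L(p,q)$ has no $\FF$-tight polyhedral or smooth
embedding in $\RR^N$.
\end{theorem}

\begin{proof}
Assume that $M$ is the image of such an embedding. After replacing $\RR^N$ by the affine span of $M$, we are in the
situation studied above. Consider the distinguished triangle
\[
\tau_{\leq1}\cG\longrightarrow\cG\longrightarrow\tau_{\geq2}\,\cG
\stackrel{\delta}{\longrightarrow}(\tau_{\leq1}\cG)[1].
\]
By \eqref{eq:sheaves}, the source of $\delta$ is built from $\FF_{Z_2}[-2]$ and $\FF_{Z_3}[-3]$, and its target is
built from $\FF_{Z_0}[1]$ and $\FF_{Z_1}$. Composition with the canonical morphisms
$\FF_{Z_2}[-2]\to\tau_{\geq2}\,\cG$ and $(\tau_{\leq1}\cG)[1]\to\FF_{Z_1}$ gives a map
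\[
\Hom\big(\tau_{\geq2}\,\cG,(\tau_{\leq1}\cG)[1]\big)\longrightarrow\Hom\big(\FF_{Z_2}[-2],\FF_{Z_1}\big).
\]
By the long exact sequences of $\Hom$, this map is injective provided that
\[
\Ext^3(\FF_{Z_2},\FF_{Z_0})=\Ext^3(\FF_{Z_3},\FF_{Z_1})=\Ext^4(\FF_{Z_3},\FF_{Z_0})=0,
\]
and these equalities are Lemma \ref{lemma:ext}. By the functoriality of truncation, the map sends $\delta$ to
$\kappa$, which is zero by Lemma \ref{lemma:kappa}. Hence $\delta=0$ and
$\cG\cong\tau_{\leq1}\cG\oplus\tau_{\geq2}\,\cG$. Both summands are non-zero by \eqref{eq:sheaves}. This
contradicts Lemma \ref{lemma:indec}.
\end{proof}

Theorems \ref{theo:rp3} and \ref{theo:lens} say that $\RP^3$ is the one lens space with a tight polyhedral
embedding. They also complete the following list, which turns out to be the same in the two categories.

\begin{corollary}\label{cor:class}
For a connected closed $3$-manifold $M$, each of the statements below implies the other two.
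\begin{enumerate}[{\rm (i)}]
\item $M$ has an $\FF$-tight polyhedral embedding for some field $\FF$ with $\beta_1(M;\FF)\leq1$.
\item $M$ has an $\FF$-tight smooth embedding for some field $\FF$ with $\beta_1(M;\FF)\leq1$.
\item $M$ is $S^3$, $\RP^3$, $S^2\times S^1$ or the non-orientable $S^2$-bundle over $S^1$.
\end{enumerate}
\end{corollary}

\begin{proof}
Assume (i) or (ii), and let $\xi$ be generic. Then $M$ has a handle decomposition with
$\sum_t\rank J_k(\xi,t)$ handles of index $k$. In the smooth case this is Morse theory. In the polyhedral case, use
the notation from the proof of Lemma \ref{lemma:MV}. Passing the vertex $v$ attaches a ball to a regular
neighborhood of $\Delta[W]$, along a copy of a regular neighborhood of $L$ in the $2$-sphere. This amounts to
attaching $\rank\widetilde H_{k-1}(L;\ZZ)$ handles of index $k$ for each $k$. By Lemma \ref{lemma:MV}(ii), there is
at most one $1$-handle, so $M$ has Heegaard genus at most one. Thus $M$ is $S^3$, an $S^2$-bundle over $S^1$ or a
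lens space, and (iii) follows from Theorem \ref{theo:lens}.

Conversely, assume (iii) and take $\FF=\ZZ/2\ZZ$. Boundaries of convex bodies and their products give tight
embeddings of $S^3$ and $S^2\times S^1$ in both categories. The non-orientable bundle has a tight $9$-vertex
triangulation, see \cite{Ku}. It also has the smooth model
$\{v\otimes w:v\in S^1,\ w\in S^2\}\subset\RR^2\otimes\RR^3$, on which a generic linear function has four critical
points. For $\RP^3$ we have Theorem \ref{theo:rp3} and the Veronese embedding $\pm v\mapsto v\otimes v$, $v\in S^3$,
on which a generic linear function again has four critical points.
\end{proof}

\begin{remark}
The hypothesis $p\geq3$ enters only through the last assertion of Lemma \ref{lemma:orient}. So the proof also shows
that, for every tight embedding of $\RP^3$, some loop in $D$ reverses the generator of $H^1(M_\xi;\ZZ)$.
\end{remark}

\begin{remark}
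Injectivity of the embedding is used in Lemmas \ref{lemma:indec} and \ref{lemma:ext}, and the polyhedral or smooth
structure is used in Lemma \ref{lemma:MV}. Theorem \ref{theo:lens} makes no assertion about immersions with
self-intersections or about embeddings which are merely continuous.
\end{remark}

\end{document}
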